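# A Complete Dichotomy for Reachability in Fixed-Dimensional Continuous VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a continuous vector addition system with states (CVASS), every update is scaled by a freely chosen fraction in $(0,1]$ before it is applied. Ajdarów, Balasubramanian and Orlikowski classified reachability and coverability for CVASS with a fixed number of counters. They left two cases open, both for integer updates written in unary: the rational semantics in every dimension $d\ge2$, and the non-negative semantics in dimension 2.

We show that both cases are tractable. Over the rational semantics, the problems are NL-complete in every fixed dimension. Over the non-negative semantics in dimension 2, they are solvable in polynomial time, and also in space $O(\log^3 n)$. This completes the dichotomy between P and NP-completeness for all dimensions, encodings and semantics.

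We also sharpen the known $\mathsf{AC}^1$ bound in dimension 1. With binary or rational updates, these problems are logspace-equivalent to the longest path problem in acyclic graphs with binary weights. The same path problem reduces to the tractable two-dimensional case over the non-negative semantics.

## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to a tuple of non-negative counters. Reachability in VASS is Ackermann-complete [7, 12, 13], which motivates the search for cheaper relaxations. In the *continuous* VASS of Blondin and Haase [4], a transition may be fired by any fraction in $(0,1]$. The counters either range over all rationals (the $\mathbb Q$-semantics) or must stay non-negative (the $\mathbb Q_+$-semantics). In both cases reachability is NP-complete [4].

Ajdarów, Balasubramanian and Orlikowski [1] studied reachability and coverability when the dimension $d$ is fixed. They placed dimension 1 in $\mathsf{AC}^1$, improving the $\mathsf{NC}^2$ bound of Blondin, Leys, Mazowiecki, Offtermatt and Pérez [5]. For $d\ge2$ they proved NP-completeness as soon as the updates are rational or written in binary. For unary integer updates they proved NP-completeness over the $\mathbb Q_+$-semantics when $d\ge3$. They asked about the remaining cases with unary integer updates: the $\mathbb Q$-semantics for $d\ge2$, and the $\mathbb Q_+$-semantics for $d=2$. To our knowledge, nothing better than NP was known for either.

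We answer both questions. Over the $\mathbb Q$-semantics we prove NL-completeness for every fixed $d$. The reason is that all but $2d$ steps of a run can be fired either fully or by a negligible fraction.

Our main result is a polynomial-time algorithm for two non-negative counters. Here a run can touch the axes many times, and each contact can introduce a new denominator. Exponentially many counter values therefore arise, as they do in the hardness proofs of [1]. We show that a run which touches an axis also certifies an *anchor* on that axis. This is a point, drawn from a set of polynomial size, that stays available for the rest of the run. By convexity, it is always better to be further from the anchor on a given side. The problem then becomes one about a single monotone register, which we solve in polynomial time and also in polylogarithmic space.

Finally, we determine the complexity of dimension 1 up to logspace reductions. The lower bound adapts the Egyptian prime fractions of [1].

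Several ingredients have precedents. Our treatment of cycles follows the characterisations of continuous reachability by Fraca and Haddad [8] and by Blondin and Haase [4]. Almagor, Ghosh, Leys and Pérez [2] described reachability sets by cones and zonotopes, and gave polynomial-time algorithms for a single linear path scheme. Our algorithms must also choose among exponentially many paths. The space bound uses a doubling argument known from parametric shortest paths [9] and from linear programs with two variables per inequality [14].

## 2 Preliminaries

**Basic notions.** We write $[m]=\{1,\dots,m\}$, and $z[j]$ for the $j$-th entry of a vector $z$. Vectors are compared entrywise, and $z>0$ means that all entries are positive. All numbers are rational. Paths and cycles may repeat vertices and may be empty.

**Continuous VASS.** A $d$-CVASS is a pair $\mathcal M=(Q,T)$ of finite sets with $T\subseteq Q\times\mathbb Q^d\times Q$. A transition $(p,w,q)$ has *update* $w$. It allows a step from the configuration $p(u)$ to $q(u+\alpha w)$ for any $\alpha\in(0,1]$. A $\mathbb Q$-run is a sequence of steps. It is a $\mathbb Q_+$-run if all its counter vectors are non-negative.

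**Reachability and coverability.** Given $\mathcal M$, $p(s)$ and $q(t)$, the problem $d\text{-Reach}_{\mathbb Q}$ asks for a $\mathbb Q$-run from $p(s)$ to $q(t)$. The problem $d\text{-Cover}_{\mathbb Q}$ asks for one from $p(s)$ to some $q(t')$ with $t'\ge t$. The $\mathbb Q_+$ versions are analogous, and there we assume $s,t\ge0$. The dimension $d$ is always fixed, and $n$ denotes the input size.

We compare these problems with the following one.

> **WPath.** Given an acyclic directed graph with integer edge weights in binary, a source and a sink, is there a source–sink path of non-negative total weight?

WPath is NL-hard and lies in $\mathsf{AC}^1$ [6, 16]. As far as we know, it is open whether it lies in NL. Hardness always refers to logspace many-one reductions. Our results are as follows.

**Theorem 1.** *For every $d\ge1$, $d\text{-Reach}_{\mathbb Q}$ and $d\text{-Cover}_{\mathbb Q}$ are NL-complete for unary integer updates.*

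**Theorem 2.** *For unary integer updates, $2\text{-Reach}_{\mathbb Q_+}$ and $2\text{-Cover}_{\mathbb Q_+}$ are in $\mathsf P\cap\mathsf{DSPACE}(\log^3 n)$ and are WPath-hard.*

**Theorem 3.** *In dimension 1, reachability and coverability over either semantics are logspace-equivalent to WPath. This holds for each of unary rational, binary integer and binary rational updates.*

The upper bounds hold even if $s$ and $t$ are rational vectors written in binary. Table 1 combines our theorems with the results of [1].

| Dimension | Updates | Semantics | Complexity | Reference |
|---|---|---|---|---|
| $1$ | unary integer | $\mathbb Q$ / $\mathbb Q_+$ | NL-complete | [1] |
| $1$ | binary or rational | $\mathbb Q$ / $\mathbb Q_+$ | equivalent to WPath | Theorem 3 |
| $\ge2$ | unary integer | $\mathbb Q$ | NL-complete | Theorem 1 |
| $2$ | unary integer | $\mathbb Q_+$ | WPath-hard, in $\mathsf P\cap\mathsf{DSPACE}(\log^3n)$ | Theorem 2 |
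| $\ge3$ | unary integer | $\mathbb Q_+$ | NP-complete | [1] |
| $\ge2$ | binary or rational | $\mathbb Q$ / $\mathbb Q_+$ | NP-complete | [1] |

*Table 1. Every row applies to both reachability and coverability.*

**Corollary 4.** *Reachability and coverability in fixed-dimensional CVASS are NP-complete in the cases of the last two rows of Table 1. In all other cases they are in P and in polylogarithmic space.*

We use three standard facts.

- **(F1)** Iterated sums, iterated products and quotients of binary integers are computable in logspace [10]. Hence, by Fourier–Motzkin elimination, linear systems with a bounded number of variables and inequalities can be solved, projected and optimised in logspace.
- **(F2)** A solvable system of linear inequalities has a solution of polynomial bit size [15, Chapter 10]. This includes strict inequalities: maximise their common slack, capped at 1.
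- **(F3)** NL is closed under complement [11, 17]. So an NL algorithm may be run on an object computed in logspace with an NL oracle. Such objects are also computable in polynomial time and in space $O(\log^2n)$.

**Remark 5.** As observed in [1], coverability reduces to reachability. Add a zero transition from $q$ to a new target state that has a decrementing loop for each counter. We therefore prove upper bounds for reachability and lower bounds for coverability.

Section 3 proves Theorem 1, and Section 4 proves the upper bounds of Theorem 2. Section 5 proves its lower bound together with Theorem 3.

## 3 Upper Bounds over the $\mathbb Q$-Semantics

We prove Theorem 1 in three stages. We first bound the number of fractions that matter, then eliminate cycles, and finally give the algorithm. The second stage covers both semantics, since Section 4 needs it too. Throughout Sections 3 and 4, the updates are unary integers.

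### Stage 1: Few Fractions Suffice

We consider coefficients $\alpha$ with an upper bound $b\in\{1,\infty\}$. We call $\alpha$ *fractional* if $0<\alpha<b$.

Suppose that a sum $\sum_i\alpha_iw_i$ in $\mathbb Q^d$ has $d+1$ fractional coefficients. The corresponding vectors satisfy a relation $\sum_i\gamma_iw_i=0$ with some $\gamma_i<0$. Replacing each $\alpha_i$ by $\alpha_i+\lambda\gamma_i$ preserves the sum. As $\lambda$ grows from 0, some coefficient eventually stops being fractional. We call this operation, familiar from Carathéodory's theorem, *shifting*.

**Lemma 6.** *Let $z,w_1,\dots,w_m\in\mathbb Q^d$ and $b_1,\dots,b_m\in\{1,\infty\}$. Then $z=\sum_i\alpha_iw_i$ for some $0<\alpha_i\le b_i$ iff $[m]$ has a partition into sets $C,F,N$ such that*

1. *$|C|\le2d$, $b_i=1$ for $i\in F$, and $w_i\in\operatorname{span}\{w_l:l\in C\}$ for $i\in N$;*
2. *$z=\sum_{i\in F}w_i+\sum_{l\in C}\beta_lw_l$ for some $0<\beta_l<b_l$.*

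*Proof.* Given the $\alpha_i$, let $U$ be the set of indices with fractional coefficients. Choose $K\subseteq U$ indexing a basis of $\operatorname{span}\{w_i:i\in U\}$. Shift within $U\setminus K$ until at most $d$ of those coefficients are fractional. Now let $C$ consist of the indices with a fractional coefficient, $F$ of those with coefficient $b_i=1$, and $N$ of those with coefficient 0. Then $K\subseteq C$, $|C|\le2d$ and $N\subseteq U$, so both conditions hold.

Conversely, write $\sum_{i\in N}w_i=\sum_{l\in C}\gamma_lw_l$. For small $\varepsilon>0$, use the coefficient $1$ on $F$, $\varepsilon$ on $N$, and $\beta_l-\varepsilon\gamma_l$ for $l\in C$. ∎

### Stage 2: Eliminating Cycles

For a cycle $c$ of $\mathcal M$, let $\mathrm{In}(c)$ be the set of counters whose first non-zero update along $c$ is negative. Let $\mathrm{Out}(c)$ be the set of counters whose last non-zero update is positive.

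A *jump* at a state $p$ is a triple $(W,I,O)$, where $W$ is a set of at most $2d$ updates, for which some cycle $c$ at $p$ satisfies the following:

- every vector of $W$ occurs as an update of $c$;
- every update of $c$ lies in $\operatorname{span}W$;
- $I=\mathrm{In}(c)$ and $O=\mathrm{Out}(c)$.

The jump *takes $u$ to $v$* if $v-u=\sum_{w\in W}\beta_ww$ with all $\beta_w>0$. Over the $\mathbb Q_+$-semantics we also require $u,v\ge0$, $u[j]>0$ for $j\in I$, and $v[j]>0$ for $j\in O$.

There are polynomially many candidate triples. We can test each in NL by guessing $c$ step by step, remembering which vectors of $W$ were seen and the first and last sign for each counter.

**Lemma 7.** *Over either semantics, $p(u)$ reaches $p(v)$ iff some jump at $p$ takes $u$ to $v$.*

*Proof.* Given a run along a cycle $c$, apply Lemma 6 with all bounds $\infty$, and let $W=\{w_l:l\in C\}$. In a $\mathbb Q_+$-run, a counter in $\mathrm{In}(c)$ must start positive and a counter in $\mathrm{Out}(c)$ must end positive. So $(W,\mathrm{In}(c),\mathrm{Out}(c))$ takes $u$ to $v$.

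Conversely, let the jump be witnessed by $c$, with updates $w_1,\dots,w_m$. By Lemma 6, $v-u=\sum_i\gamma_iw_i$ with all $\gamma_i>0$. Over the $\mathbb Q$-semantics, fire $c$ a large number $K$ of times with fractions $\gamma_i/K$.

Over the $\mathbb Q_+$-semantics, let $J$ be the set of counters that $c$ changes. Fire $c$ once from $u$ with fractions $\varepsilon,\varepsilon^2,\dots,\varepsilon^m$. If $j\in J$ and $u[j]=0$, the first non-zero update of $j$ is positive and dominates all later ones. Hence, for small $\varepsilon$, this is a $\mathbb Q_+$-run to a vector $u'$ that is positive on $J$. Symmetrically, the fractions $\varepsilon^m,\dots,\varepsilon$ give a $\mathbb Q_+$-run to $v$ from a vector $v'$ that is positive on $J$.

We have $v'-u'=\sum_i\gamma_i'w_i$, where $\gamma_i'=\gamma_i-\varepsilon^i-\varepsilon^{m+1-i}>0$ for small $\varepsilon$. Fire $c$ from $u'$ a further $K$ times with fractions $\gamma'_i/K$. This run ends in $v'$ and stays within distance $O(1/K)$ of the segment $[u',v']$. On that segment the counters in $J$ are bounded away from 0. So for large $K$ it is a $\mathbb Q_+$-run. ∎

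A *scheme* is an acyclic graph with a source and a sink, whose edges carry labels $(w,b)$ with $w\in\mathbb Z^d$ and $b\in\{1,\infty\}$. Some vertices are *guarded*, each by a possibly empty set $I\subseteq[d]$. In a *run* of a scheme, an edge $(w,b)$ adds $\alpha w$ for some $0<\alpha\le b$. On arrival at a vertex guarded by $I$, the current vector $z$ must satisfy $z\ge0$ and $z[j]>0$ for $j\in I$.

**Proposition 8.** *For either semantics, we can compute in logspace with an NL oracle a scheme $G$ such that $p(s)$ reaches $q(t)$ iff $G$ has a source–sink run from $s$ to $t$. Its updates are zero or updates of $\mathcal M$. Over the $\mathbb Q$-semantics no vertex is guarded. Over the $\mathbb Q_+$-semantics the sink is guarded.*

*Proof.* Cut a run at the last visit of its first state, take one step, and repeat. This splits the run into at most $|Q|$ cycles separated by single transitions. By Lemma 7, the cycles can be replaced by jumps and vice versa.

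Accordingly, $G$ has a sink and vertices $(r,i,\mathrm{in})$ and $(r,i,\mathrm{out})$ for $r\in Q$ and $i\in[|Q|]$, all guarded by $\emptyset$. The source is $(p,1,\mathrm{in})$. The edges are as follows.

- Each transition $(r,w,r')$ gives edges $(w,1)$ from $(r,i,\mathrm{out})$ to $(r',i+1,\mathrm{in})$ for $i<|Q|$.
- Each $(q,i,\mathrm{out})$ has an edge $(0,1)$ to the sink.
- Each jump $(W,I,O)$ at $r$ gives a fresh chain from $(r,i,\mathrm{in})$ to $(r,i,\mathrm{out})$. It consists of an edge $(0,1)$, one edge $(w,\infty)$ for each $w\in W\cup\{0\}$, and another edge $(0,1)$. Its first inner vertex is guarded by $I$, its last inner vertex by $O$, and the other inner vertices are unguarded.

Over the $\mathbb Q$-semantics we omit all guards. ∎

### Stage 3: The Algorithm

*Proof of Theorem 1.* NL-hardness comes from graph reachability. For the upper bound, we guess a source–sink path of $G$ together with a partition of its edges as in Lemma 6.

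We first guess and store the at most $2d$ labels $(w_l,b_l)$ of the edges in $C$. We then walk along the path and classify each edge:

- for an edge in $C$, we check that its label is the next stored one;
- for an edge in $F$, we check that its bound is 1 and add its update to a vector $c$;
- for an edge in $N$, we check that its update lies in the span of the stored updates.

The entries of $c$ are polynomially bounded integers, so this takes logarithmic space. At the sink we check that all stored labels were used, and that $t-s-c=\sum_l\beta_lw_l$ has a solution with $0<\beta_l<b_l$. The last test is in logspace by (F1). Correctness follows from Lemma 6 and Proposition 8, and membership in NL from (F3). ∎

## 4 Upper Bounds for 2-CVASS over the $\mathbb Q_+$-Semantics

Let $d=2$ and let $G$ be the scheme of Proposition 8. We proceed in four stages. The first allows zero coefficients and records separately whether they can be made positive. The second cuts runs into pieces that have short descriptions. The third reduces the problem to one monotone register, and the fourth solves that problem.

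### Stage 1: Allowing Zero Coefficients

A *closed run* of $G$ may use any coefficients $0\le\alpha\le b$, and at guarded vertices it only needs $z\ge0$. For a path $\pi$ from the source, let $S(\pi)$ be the set of vectors reached from $s$ by runs along $\pi$. Let $R(\pi)\supseteq S(\pi)$ be the corresponding set for closed runs. These sets have three properties.

- **(R1)** $R(\pi)$ is convex.
- **(R2)** If $z\in R(\pi)$ and $z\ge0$, then $z\in R(\pi\pi')$ for every continuation $\pi'$.
- **(R3)** If $z\in S(\pi)$, $y\in R(\pi)$ and $0<\theta\le1$, then $\theta z+(1-\theta)y\in S(\pi)$.

For (R1) and (R3), take convex combinations of the coefficients. For (R2), continue with zero coefficients.

We now track the direction in which a closed run can be perturbed into a run. The two axes and the lines spanned by the non-zero updates divide the plane into polynomially many *cells*: the origin, open rays and open sectors.

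**Lemma 9.** *Let $\sigma$ be a cell, $w$ an update, and $A$ one of $(0,\infty)$, $(-\infty,0]$ and $\mathbb Q$. Then $\sigma+Aw$ is a union of cells.*

*Proof.* The cell $\sigma$ is defined by homogeneous linear inequalities whose boundaries are among the dividing lines. Eliminate $\lambda$ from the conditions $\delta-\lambda w\in\sigma$ and $\lambda\in A$ by Fourier–Motzkin elimination. Each resulting non-trivial inequality on $\delta$ is homogeneous. Its boundary is either one of the previous boundaries or the line spanned by $w$. ∎

Consider a closed run $z_0,\dots,z_k$ with labels $(w_i,b_i)$ and coefficients $\alpha_i$. An *annotation* of it is a sequence of cells $\sigma_0,\dots,\sigma_k$ satisfying the following for all $i\ge1$.

- **(A1)** $\sigma_i\subseteq\sigma_{i-1}+A_iw_i$. Here $A_i=(0,\infty)$ if $\alpha_i=0$, $A_i=(-\infty,0]$ if $\alpha_i=b_i$, and $A_i=\mathbb Q$ if $\alpha_i$ is fractional.
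- **(A2)** If the $i$-th vertex is guarded by $I$ and $z_i[j]=0$, then every $\delta\in\sigma_i$ has $\delta[j]\ge0$, with strict inequality if $j\in I$.

We say that $\pi$ *approaches* $(z,\sigma)$ if $z\in R(\pi)$ and, for each $\delta\in\sigma$, we have $z+\varepsilon\delta\in S(\pi)$ for all small enough $\varepsilon>0$. In particular, $\pi$ approaches $(z,\{0\})$ iff $z\in S(\pi)$.

**Lemma 10.**

1. *If $\pi$ approaches $(z,\sigma)$ and an annotated closed run along $\pi'$ leads from $(z,\sigma)$ to $(z',\sigma')$, then $\pi\pi'$ approaches $(z',\sigma')$.*
2. *If $t\in S(\pi)$, then every closed run along $\pi$ from $s$ to $t$ has an annotation that begins and ends with $\{0\}$.*

*Proof.* For (1) it suffices to treat one step $z'=z+\alpha w$, with bound $b$. Clearly $z'\in R(\pi\pi')$. Let $\delta'\in\sigma'$. By (A1), $\delta'=\delta+\lambda w$ with $\delta\in\sigma$ and $0<\alpha+\varepsilon\lambda\le b$ for small $\varepsilon$. Moreover,
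$$z'+\varepsilon\delta'=(z+\varepsilon\delta)+(\alpha+\varepsilon\lambda)w .$$
By (A2), this vector satisfies the guard, if there is one, for small $\varepsilon$.

For (2), let $z_i,\alpha_i$ describe the closed run. Let $\hat z_i,\hat\alpha_i$ describe a run along $\pi$ from $s$ to $t$. Take $\sigma_i$ to be the cell containing $\hat z_i-z_i$. Since $\hat\alpha_i-\alpha_i\in A_i$, the cell $\sigma_i$ meets $\sigma_{i-1}+A_iw_i$, and Lemma 9 gives (A1). Condition (A2) holds because $\hat z_i$ satisfies its guard and the sign of each coordinate is constant on a cell. ∎

### Stage 2: Cutting Runs at the Axes

A *contact* of a closed run is a position at which the vertex is guarded and some counter is 0. A *segment* is a non-empty annotated closed run that ends at a guarded vertex, has no contact at an inner position, and has at most two fractional coefficients.

**Lemma 11.** *If $G$ has a source–sink run from $s$ to $t$, then it has a source–sink annotated closed run from $(s,\{0\})$ to $(t,\{0\})$ that is a concatenation of segments. Every segment except possibly the last ends in a contact.*

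*Proof.* Fix the path of the run. Among the closed runs along it from $s$ to $t$, choose one that maximises the number of contacts plus the number of non-fractional coefficients. Cut it at its contacts.

Suppose a piece has three fractional coefficients. Shifting them changes only the vectors at inner positions of that piece, and these are positive wherever they are guarded. So we can shift until a coefficient stops being fractional or a new contact appears. This contradicts maximality. The annotation exists by Lemma 10(2). ∎

Consider a segment from $z$ to $z'$ whose fractional steps have labels $(w_1,b_1),\dots,(w_f,b_f)$, where $f\le2$. Every other step has coefficient 0 or 1. The *offset* of a position is the sum of the updates of the non-fractional steps with coefficient 1 up to that position. Its *phase* is the number of fractional steps up to that position. The *summary* $\tau$ of the segment records:

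- its first vertex and cell, and its last vertex and cell;
- the labels of the fractional steps, and the final offset $c$;
- for each $h\in\{0,\dots,f\}$, the entrywise minimum $m_h$ of the offsets of the guarded inner positions in phase $h$ (or $+\infty$ if there are none);
- the set $Z=\{j:z'[j]=0\}$.

Let $E_\tau$ be the set of pairs $(z,z')$ for which some $\beta_1,\dots,\beta_f$ satisfy
$$
\begin{gathered}
0<\beta_l<b_l\quad(l\in[f]),\qquad z'=z+c+\sum_{l\le f}\beta_lw_l,\\
z+m_h+\sum_{l\le h}\beta_lw_l>0\quad(0\le h\le f),\\
z'[j]=0\quad(j\in Z),\qquad z'[j]>0\quad(j\notin Z).
\end{gathered}
$$
Let $\overline E_\tau\supseteq E_\tau$ be defined by the same system with all inequalities weak.

**Lemma 12.** *In logspace with an NL oracle we can list polynomially many summaries with the following properties.*

1. *The summary $\tau$ of every segment from $z$ to $z'$ is listed, and $(z,z')\in E_\tau$.*
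2. *For every listed $\tau$ there is a path $\pi_\tau$ between its two vertices with the following property. Every pair in $E_\tau$ is joined along $\pi_\tau$ by an annotated closed run with the first and last cells of $\tau$, and every pair in $\overline E_\tau$ is joined along $\pi_\tau$ by a closed run.*

*Proof.* Offsets are polynomially bounded integer vectors, so a summary has $O(\log n)$ bits. We list $\tau$ if there are a non-empty path ending at a guarded vertex, a classification of its edges as zero, full (only if $b=1$) or fractional, and a sequence of cells such that:

- they produce the data in $\tau$;
- they satisfy (A1);
- they satisfy (A2) at the last vertex, with $Z$ as the set of zero counters.

These objects can be guessed and checked edge by edge in NL. By Lemma 9, each check of (A1) is a feasibility test of bounded size.

Item (1) is immediate. For (2), let $\pi_\tau$ be the path of one such witness, and fire its fractional edges with the coefficients $\beta_l$. For a pair in $E_\tau$, all guarded inner positions are positive, so (A2) is vacuous there and the cells form an annotation. For a pair in $\overline E_\tau$, these positions and the last one are non-negative, so we obtain a closed run. ∎

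### Stage 3: Reducing to One Monotone Register

Let $X_j=\{z\ge0:z[j]=0\}$ for $j\in\{1,2\}$. We build an acyclic graph $H$ that operates on one register $r>0$. A node $\nu$ of $H$ consists of

- a vertex $v$ of $G$ and a cell $\sigma$;
- at most one *anchor* on each of $X_1$ and $X_2$;
- a *base point* $a$ and a *direction* $e$.

The pair $(\nu,r)$ represents the vector $a+re$.

The *initial node* has the source, the cell $\{0\}$, no anchors, $a=s$ and $e=0$. The *final node* has the sink, the cell $\{0\}$, no anchors, $a=t$ and $e=0$. In every other node, $a$ is the anchor on some $X_j$, and $e$ is either 0 or one of the two unit vectors parallel to $X_j$.

Let $\nu$ be a non-final node, and let $\tau$ be a listed summary starting at its vertex and cell. We create the following edges.

- If $\tau$ ends at the sink with cell $\{0\}$, there is an edge from $\nu$ to the final node.
- Suppose $Z\ne\emptyset$, and let $j=\min Z$. If $\nu$ has an anchor on $X_j$, call it $a'$. Otherwise let $(\rho,a')$ be the lexicographically least pair with
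$$\rho\ge0\quad\text{and}\quad(a+\rho e,\,a')\in\overline E_\tau ,$$
and make $a'$ the new anchor on $X_j$. These pairs form a polyhedron in the non-negative orthant, so a least one exists unless there are none. If there are none, we create no edge here. For each of the three directions $e'$, there is an edge from $\nu$ to the node with the last vertex and cell of $\tau$, the resulting anchors, base point $a'$ and direction $e'$.

An edge whose head has base point $a'$ and direction $e'$ is labelled by the relation
$$\{(r,r'):\ r,r'>0,\ (a+re,\ a'+r'e')\in E_\tau\}.$$

Once set, an anchor never changes. The first anchor is determined by one summary. The second is determined by the first anchor, a direction and one more summary. So we need only polynomially many nodes, and each anchor is computed from $O(\log n)$ bits and $s$ by boundedly many arithmetic operations. By (F1), $H$ is computable in logspace with an NL oracle, and each label is given by boundedly many linear inequalities.

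An *exact traversal* of $H$ starts at the initial node with $r=1$, changes the register according to the edge labels, and ends at the final node. A *lossy traversal* may also decrease the register to any positive value before each edge. The next proposition is the heart of the proof.

**Proposition 13.** *The following are equivalent:*

1. *$G$ has a source–sink run from $s$ to $t$;*
2. *$H$ has an exact traversal;*
3. *$H$ has a lossy traversal.*

*Proof.* For (1)⇒(2), follow the summaries of the segments given by Lemma 11. Each segment except the last ends at a point $z'\in X_j$, where $j=\min Z$. By Lemma 12(1), the set that defines a new anchor is non-empty, so $a'$ exists. We can write $z'=a'+r'e'$ with $r'>0$, taking $e'=0$ if $z'=a'$. The last segment leads to the final node.

The implication (2)⇒(3) is trivial.

For (3)⇒(1), call $(\nu,r)$ *valid* if there is a single path $\pi$ from the source to the vertex of $\nu$ such that

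- $R(\pi)$ contains the base point and all anchors of $\nu$, and
- $\pi$ approaches $(a+re,\sigma)$.

The initial pair is valid by the empty path. Validity at the final node gives $t\in S(\pi)$. It remains to show that both kinds of move preserve validity.

*Decreasing the register.* Let $0<\theta\le1$. By (R1), $a+\theta re\in R(\pi)$. For $\delta\in\sigma$ and small $\varepsilon$, (R3) gives
$$a+\theta re+\theta\varepsilon\delta=\theta(a+re+\varepsilon\delta)+(1-\theta)a\in S(\pi).$$
So $(\nu,\theta r)$ is valid.

*Taking an edge.* Suppose we move to $(\nu',r')$ using the summary $\tau$. By Lemmas 12(2) and 10(1), the path $\pi\pi_\tau$ approaches $(a'+r'e',\sigma')$, where $\sigma'$ is the cell of $\nu'$. The old anchors lie in $R(\pi\pi_\tau)$ by (R2).

Suppose that $a'$ is a new anchor. Since $(a+re,\,a'+r'e')\in\overline E_\tau$, minimality gives $\rho\le r$. So $a+\rho e$ lies between $a$ and $a+re$, and hence in $R(\pi)$ by (R1). Lemma 12(2) now yields $a'\in R(\pi\pi_\tau)$.

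Finally, the base point of $\nu'$ is either an anchor or the represented vector $t$. Thus $(\nu',r')$ is valid. ∎

### Stage 4: Solving the Register Problem

We first remove the strict inequalities. Along a fixed path of $H$, the exact traversals are the solutions of a linear system of polynomial size. By (F2), there is an $\varepsilon=2^{-\mathrm{poly}(n)}$ with the following property. If an exact traversal exists, then one exists in which all strict inequalities have slack at least $\varepsilon$ and all register values are at most $1/\varepsilon$.

Impose these conditions on every label. Each label then becomes a compact convex polygon with boundedly many sides. Proposition 13 remains true, because we have kept an exact traversal if there was one and have created no new lossy traversal.

For an edge with polygon $E$, define
$$f(r)=\max\{r':\ (r'',r')\in E\text{ for some }r''\le r\},$$
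where $\max\emptyset=-\infty$ and $f(-\infty)=-\infty$. This function is non-decreasing and has boundedly many pieces. By a *piece* we mean an interval, possibly a single point, on which the function is affine or equal to $-\infty$. A lossy traversal exists iff, along some path from the initial to the final node, the composition of these functions maps 1 to a finite value.

**Polynomial time.** Process the nodes in topological order and keep the largest attainable register value at each. This is correct by monotonicity. Every value results from applying polynomially many affine maps with coefficients of polynomial bit size. It therefore has polynomial bit size.

**Space $O(\log^3n)$.** Let $H$ have $m$ nodes. Let $F^k_{\nu\nu'}$ be the pointwise maximum of the compositions along paths from $\nu$ to $\nu'$ with at most $2^k$ edges. By monotonicity,
$$F^{k+1}_{\nu\nu'}=\max_{\mu}\ F^k_{\mu\nu'}\circ F^k_{\nu\mu}.$$

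Suppose that every function at level $k$ has at most $N_k$ pieces. Under a monotone function, the preimage of an interval is an interval, so each composition has at most $2N_k$ pieces. Overlaying the $m$ compositions gives at most $2mN_k$ intervals. On each of them, a maximum of at most $m$ affine functions has at most $m$ pieces. Hence we can take $N_{k+1}=2m^2N_k$. Since $N_0$ is polynomial, $N_k=n^{O(\log n)}$ for all $k\le\lceil\log_2m\rceil$.

Store each function by its sorted breakpoints, its values at them, and its formulas between them. A breakpoint at level $k+1$ is one of the following:

- a breakpoint of an inner function;
- the preimage of a breakpoint of an outer function under a non-constant inner piece;
- a crossing of two composed pieces.

We enumerate and sort these candidates, evaluate the function at and between them, and discard those that are not breakpoints. By (F1), this takes space logarithmic in the size of the level-$k$ table.

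Each new number is obtained from old ones by boundedly many arithmetic operations. Bit sizes thus grow by a constant factor per level and remain polynomial. Each level is therefore computed from the previous one in space $O(\log^2n)$. Composing the $O(\log n)$ levels, with intermediate bits recomputed on demand, takes space $O(\log^3n)$. We finish by evaluating the last function from the initial to the final node at 1.

Together with Propositions 8 and 13 and (F3), this proves the upper bounds of Theorem 2. ∎

## 5 Lower Bounds and the Complexity of 1-CVASS

We first reduce WPath to one counter with unary rational updates, and then to two counters with unary integer updates. The last stage reduces dimension 1 back to WPath.

### Stage 1: From Binary Weights to Unary Fractions

Take an instance of WPath. By unrolling it and padding with edges of weight 0, we may assume that its vertices lie in layers $0,\dots,L$. Edges go from each layer to the next, the source is in layer 0, and the sink is in layer $L$.

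Choose $k\ge1$ such that every weight $c$ satisfies $|c|<2^k$. Let $p_1,\dots,p_k$ be the first $k$ primes, which have polynomial magnitude, and let $D\ge2^k$ be their product.

For a weight $c$, choose $0\le r_i<p_i$ with $r_iD/p_i\equiv c\pmod{p_i}$. By the Chinese remainder theorem, $m=\sum_ir_i/p_i-c/D$ is an integer. Since $|c|<D$, we have $0\le m\le k$. Thus
$$\frac cD+k=\frac{r_1}{p_1}+\dots+\frac{r_k}{p_k}+(k-m).$$
Replace each edge by a chain of $k+1$ transitions whose updates are the summands on the right. They lie in $[0,k]$, can be written in unary, and are computable in logspace by (F1).

The updates along a source–sink path of weight $w$ sum to $w/D+kL$. All of them are non-negative. So, over either semantics, the sink can be reached from counter value 0 with a value at least $kL$ iff the WPath instance is positive. Multiplying all numbers by $D$ gives an equivalent instance with binary integer updates. This proves the lower bounds of Theorem 3.

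### Stage 2: From Unary Fractions to Two Counters

Every source–sink path of the CVASS just constructed has $\ell=(k+1)L$ transitions, and each transition has a fixed position $i\in[\ell]$. Replace a transition at position $i$ with update $r/p$ by two consecutive transitions with updates
$$(0,1)\qquad\text{and}\qquad\bigl(r+pk(\ell-i),\,-p\bigr).$$
The second one converts counter 2 into counter 1 at the rate $\rho_i=r/p+k(\ell-i)$. The old updates lie in $[0,k]$, so $\rho_1\ge\dots\ge\rho_\ell\ge0$ along every path.

Consider a $\mathbb Q_+$-run from $(0,0)$ that removes the amount $y_i$ from counter 2 at position $i$. Then $y_1+\dots+y_i\le i$ for every $i$. Summation by parts bounds the final value of counter 1:
$$\sum_i\rho_iy_i\le\sum_i\rho_i .$$
Equality is attained by firing each pair with the fractions 1 and $1/p$. Hence $(kL+k\ell(\ell-1)/2,\ 0)$ can be covered at the sink iff the WPath instance is positive. This completes the proof of Theorem 2. ∎

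### Stage 3: From 1-CVASS to WPath

By reversing and negating all transitions if necessary, we may assume $s\le t$. By (F1), we may also scale all numbers to integers. For a path $\pi$, let $W_+(\pi)$ be the sum of its positive updates.

The next lemma is close to arguments in [5] and [1]. We prove it because the characterisation in [1, Section 3] uses the sum of *all* updates, and so misses some runs. For example, the updates $+1,-5$ can lead from $0$ to $1/2$.

**Lemma 14.** *Let $s\le t$. There is a $\mathbb Q$-run along $\pi$ from $s$ to $t$ iff one of the following holds:*

1. *all updates are zero and $s=t$;*
2. *some update is positive, none is negative, and $0<t-s\le W_+(\pi)$;*
3. *updates of both signs occur and $t-s<W_+(\pi)$.*

*For $s\ge0$, there is a $\mathbb Q_+$-run iff two further conditions hold. If $s=0$, the first non-zero update, if any, is positive. If $t=0$, the last non-zero update, if any, is negative.*

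*Proof.* The positive updates, if there are any, can contribute exactly the values in $(0,W_+(\pi)]$. The negative updates, if there are any, contribute a negative value that can be any sufficiently small one. This gives the first claim. The further conditions are clearly necessary.

For sufficiency, take a $\mathbb Q$-run, and let $\Delta$ be its total decrease. If $\Delta=0$, it is already a $\mathbb Q_+$-run. Otherwise there are three cases.

- **$s<t$.** Scale the negative steps by a small $\varepsilon$ and the positive steps by $(t-s+\varepsilon\Delta)/(t-s+\Delta)$. The total effect is unchanged. The total decrease tends to 0 with $\varepsilon$, while the first increase stays bounded away from 0. Either $s>0$ or that increase precedes every decrease, so the counter stays non-negative.
- **$s=t>0$.** Scale all steps by a small $\varepsilon$.
- **$s=t=0$.** Let the first non-zero update add $1/2$, and fire the intermediate updates with tiny fractions. Let the last non-zero update remove what remains. ∎

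Take the product of $\mathcal M$ with a finite automaton that records which signs have occurred, and the first and last non-zero sign. Give a transition with update $w$ the weight $\max(w,0)$. By Lemma 14, reachability now asks for a path to one of certain accepting vertices with weight at least a threshold. The threshold is $t-s$ or $t-s+1$, depending on the vertex.

The weights are non-negative. So such a path exists iff one of the following holds:

- there is such a path with fewer edges than the product has vertices;
- some path to an accepting vertex contains a cycle of positive weight.

The first condition becomes an instance of WPath by unrolling the product and subtracting the threshold on a final edge. The second is in NL, and so reduces to WPath with all weights 0. Identifying the two sources and the two sinks gives a single instance. This completes the proof of Theorem 3. ∎

The argument also confirms the one-dimensional upper bounds stated in [1]. Indeed, WPath is in $\mathsf{AC}^1$, and for unary integer updates the weight of a short path fits in logarithmic space.

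## 6 Conclusion

We have settled the two cases left open in [1]. Every fixed-dimensional reachability or coverability problem for CVASS is now known to be either NP-complete or solvable in polynomial time.

With one exception, each case is also determined up to logspace reductions. The exception is dimension 2 over the $\mathbb Q_+$-semantics with unary integer updates, for which we have not proved a completeness result. It is not P-complete unless $\mathsf P\subseteq\mathsf{DSPACE}(\log^3n)$. It is not in NL unless WPath is, in contrast with ordinary unary 2-VASS, where reachability is NL-complete [3]. Whether it lies in NC remains open.
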